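\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{thC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\oR}{\overline{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Fp}{\mathbb{F}_p}
\begin{document}

\title{\bf The ordered Ramsey number of\\ cycles in many colours}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Write $\oR(C_{n_1},\dots,C_{n_k})$ for the least $N$ such that, however the edges of the complete graph on $\{1,\dots,N\}$ are coloured with $k$ colours, some colour $i$ contains a monotone cycle on $n_i$ vertices. Balko, Cibulka, Kr\'al and Kyn\v{c}l found this number for $k=2$. We consider an arbitrary number of colours and prove that, uniformly in $n_1,\dots,n_k\geq 3$,
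$$\oR(C_{n_1},\dots,C_{n_k})=k^{\Theta(k)}\,n_1n_2\cdots n_k$$
as $k\to\infty$. The same holds for the geometric Ramsey number of cycles. Thus, unlike in the unordered case, the dependence on the number of colours stays superexponential however long the cycles are. We also give an explicit colouring showing that, for each $k$, the coefficient of $n_1\cdots n_k$ is asymptotically at least $2^{k-1}$.
\end{abstract}

\bigskip

In a graph whose vertices are linearly ordered, a \emph{monotone path} $P_n$ consists of vertices $v_1<v_2<\dots<v_n$ and the edges $v_1v_2,\dots,v_{n-1}v_n$. For $n\geq3$, adding the edge $v_1v_n$ gives a \emph{monotone cycle} $C_n$. The \emph{ordered Ramsey number} $\oR(C_{n_1},\dots,C_{n_k})$ is the least $N$ such that each $k$-colouring of the edges of the ordered complete graph on $N$ vertices has, for some $i$, a monotone cycle on $n_i$ vertices in colour $i$. When all the lengths equal $n$, we write $\oR_k(C_n)$. We study how this number depends on the number of colours.

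For unordered cycles, the corresponding question is well understood. Writing $R_k$ for the usual $k$-colour Ramsey number, a conjecture attributed to Bondy and Erd\H{o}s~\cite{BE} asserts that, for odd $n>3$,
$$R_k(C_n)=2^{k-1}(n-1)+1.$$
For three colours, \L uczak~\cite{Luc} proved this asymptotically, and Kohayakawa, Simonovits and Skokan~\cite{KSS} proved it for large $n$. Later, Jenssen and Skokan~\cite{JS} proved it for every $k$ and all sufficiently large odd $n$. Triangles behave differently: a construction announced by OpenAI~\cite{OAI} in 2026 shows that
$$R_k(C_3)\geq k^{(1/3-o(1))k}.$$
So, in the unordered setting, superexponential growth in $k$ disappears once the cycle is long.

Turning to ordered graphs, the argument of Erd\H{o}s and Szekeres~\cite{ES} gives
$$\oR_k(P_n)=(n-1)^k+1.$$
Monotone cycles arise naturally in geometry. The \emph{geometric Ramsey number} $R_g(C_{n_1},\dots,C_{n_k})$ is the least $N$ such that, whenever the segments joining $N$ points in general position in the plane are $k$-coloured, some colour $i$ contains a simple polygon with $n_i$ vertices. For points in convex position, numbered in cyclic order, the simple polygons are exactly the monotone cycles, so $\oR\leq R_g$. In 1998, K\'arolyi, Pach, T\'oth and Valtr~\cite{KPTV} proved that
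$$R_g(C_n,C_n)\leq 2n^2-6n+6.$$
Balko, Cibulka, Kr\'al and Kyn\v{c}l~\cite{BCKK} showed that this is tight, proving that
$$\oR(C_{n_1},C_{n_2})=2n_1n_2-3n_1-3n_2+6.$$
We refer to the survey of Balko~\cite{Bal} for further background.

For fixed $k\geq3$, products of these two-colourings and an iteration of the argument in~\cite{KPTV} give
$$\big(2^{\lfloor k/2\rfloor}-o(1)\big)n^k\leq \oR_k(C_n)\leq k!\,n^k$$
as $n\to\infty$, and we know of no better bounds. These leave open whether the coefficient of $n^k$ grows exponentially in $k$, as the coefficient of $n$ does for unordered cycles. Our first result shows that each extra colour can be made to double the coefficient, which improves the lower bound for every $k\geq3$.

\begin{thA}
For every $k\geq2$, every $n_1>k$ and all $n_2,\dots,n_k\geq3$,
$$\oR(C_{n_1},\dots,C_{n_k})>2^{k-1}(n_1-k)(n_2-2)\cdots(n_k-2).$$
\end{thA}

Theorem A is asymptotically tight for $k=2$ and has the same coefficient as the Bondy--Erd\H{o}s formula. Nevertheless, our main result shows that the true growth is of factorial type, for all cycle lengths. Throughout, $\log$ denotes the logarithm to base two.

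\begin{thB}
There exists $\gamma>0$ such that, for every $k\geq2$ and all $n_1,\dots,n_k\geq3$,
$$\left(\frac{\gamma k^{1/4}}{\log^3k}\right)^{k}n_1\cdots n_k\;\leq\;\oR(C_{n_1},\dots,C_{n_k})\;\leq\;R_g(C_{n_1},\dots,C_{n_k})\;\leq\;k!\,n_1\cdots n_k.$$
\end{thB}

In particular, both numbers are $k^{\Theta(k)}n_1\cdots n_k$. We do not determine the constant in the exponent, which lies between $\tfrac14$ and $1$, nor the exact coefficient for any $k\geq3$.

\section{Upper bounds}
\label{s:upper}

We begin with the easier half of Theorem B, for which we iterate the argument of~\cite{KPTV}. Suppose that the segments joining $N$ points in general position are $k$-coloured with no simple $n_i$-gon in colour $i$, for any $i$. We show by induction on $k$ that
\begin{equation}
\label{e:upper}
N\leq k!\,(n_1-1)\cdots(n_k-1).
\end{equation}
For $k=0$, there are no segments, so $N\leq1$.

For $k\geq1$, let $v$ be a vertex of the convex hull. The other points lie in an angle of less than $\pi$ at $v$, and we order them by their direction from $v$. Let $X_i$ be the set of points joined to $v$ in colour $i$. A monotone path of colour $i$ on $n_i-1$ points of $X_i$ would form a simple $n_i$-gon with $v$, since its edges lie in consecutive sectors at $v$. Hence there is no such path.

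Classify each $u\in X_i$ by the number of vertices in the longest monotone path of colour $i$ in $X_i$ ending at $u$. This splits $X_i$ into at most $n_i-2$ sets, none of which spans a segment of colour $i$. By induction,
$$N\leq 1+\sum_{i=1}^k(n_i-2)\,(k-1)!\prod_{j\neq i}(n_j-1),$$
which gives (\ref{e:upper}). Therefore $R_g(C_{n_1},\dots,C_{n_k})\leq k!\,n_1\cdots n_k$, and the rest of the paper concerns lower bounds.

\section{Key steps in the proof}
\label{s:key}

As in \L uczak's approach to unordered cycles~\cite{Luc}, we pass to a problem about a reduced colouring whose size does not depend on the cycle lengths. The property we need is that no colour of the reduced colouring contains a monotone cycle \emph{of any length}. A blow-up then gains a factor of $n_i/4$ in each colour $i$. It would not be enough to exclude monochromatic triangles.

The vertices of the reduced colouring are words, ordered lexicographically. As a word is read, it discards \emph{tokens} from a fixed supply, and each token provides two colours, one \emph{forward} and one \emph{backward}. When two words $x<y$ first differ, each discards many tokens which the other still holds. We think of $x$ as guessing when $y$ will discard the tokens which $x$ has just discarded, and of $y$ as doing the same for $x$. A correct guess by $x$ lets us give $xy$ the forward colour of that token, and a correct guess by $y$ lets us use the backward colour.

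We must ensure that some guess is always correct. The guesses of $x$ are chosen so that, given $y$, they can all fail for only a short list of possible behaviours of $x$. The guesses of $y$ are then made while $x$ is being read, and use a halving argument to deal with every member of this list.

The idea of omitting different sets of colours from different blocks, and colouring between blocks by a two-sided guessing game, comes from the construction for triangles in~\cite{OAI}. The short-list argument is a form of one due to Alon, Ben-Eliezer, Shangguan and Tamo~\cite{ABST}, and the halving argument is adapted from online learning (see~\cite{Lit}). We prove everything that we need from these sources.

Section~\ref{s:blow} contains the blow-up lemma. After fixing notation in Section~\ref{s:defs}, we state the main technical result, Theorem C, in Section~\ref{s:struct}. Section~\ref{s:tools} collects the lemmas used to prove it, and the proof follows in Section~\ref{s:proofC}. Theorems A and B are proved in Sections~\ref{s:A} and~\ref{s:B}.

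\section{Cycles, cover graphs and blow-ups}
\label{s:blow}

We call an ordered graph a \emph{cover graph} if it contains no monotone cycle. Equivalently, with its edges directed from smaller to larger vertices, it is the Hasse diagram of a partial order.

\begin{lemma}
\label{l:blow}
Suppose that the ordered complete graph on $M$ vertices has a $k$-colouring in which every colour class is a cover graph. Then, for all $n_1,\dots,n_k\geq3$,
$$\oR(C_{n_1},\dots,C_{n_k})>4^{-k}M\,n_1\cdots n_k.$$
\end{lemma}

\begin{proof}
Let $m_i=\lfloor(n_i-1)/2\rfloor$, so that $m_i\geq n_i/4$. Replace each vertex by a block of consecutive vertices, indexed lexicographically by $\{1,\dots,m_1\}\times\dots\times\{1,\dots,m_k\}$. An edge between two blocks keeps the colour of the corresponding original edge. An edge inside a block receives colour $i$ if its ends first differ in coordinate $i$.

Inside a block, coordinate $i$ increases strictly along a monotone path of colour $i$, so such a path has at most $m_i$ vertices. A monotone cycle of colour $i$ which met three or more blocks would give a monotone cycle of colour $i$ in the original colouring. Thus each monotone cycle of colour $i$ has at most $2m_i<n_i$ vertices.
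\end{proof}

\section{Definitions and notation}
\label{s:defs}

We write $[q]$ for $\{1,\dots,q\}$. For a vector $z\in[q]^m$ and $h\in[q]$, we write $z\wedge h$ for the vector with coordinates $\min\{z_e,h\}$. If the coordinates of $z$ are the times of certain events, then $z\wedge h$ records what has happened strictly before time $h$. We say that two vectors of the same length \emph{meet} if they are equal in at least one coordinate.

Given a finite linearly ordered alphabet $\Sigma$, we order the set $\Sigma^D$ of words of length $D$ lexicographically. For distinct words $x$ and $y$, we let $\delta(x,y)$ be the first position at which they differ.

\section{Cover-graph colouring result}
\label{s:struct}

The next two definitions describe how words discard tokens.

\begin{definition}
Let $\cT$ be a finite set, whose elements we call tokens. A \emph{schedule} on $\Sigma^D$ is a family of maps $\tau_c\colon\Sigma^D\to[D+1]$, one for each $c\in\cT$, satisfying the following:
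\begin{itemize}
\item[\rm(S1)] for every $h\in[D+1]$, the value of $\min\{\tau_c(x),h\}$ depends only on $c$ and the first $h-1$ letters of $x$.
\end{itemize}
\end{definition}

We think of $\tau_c(x)$ as the step at which $x$ discards $c$, with the value $D+1$ meaning that it never does. For distinct words $x$ and $y$, let
$$S(x,y)=\{c\in\cT:\tau_c(x)=\delta(x,y)<\tau_c(y)\}.$$
By (S1), this set depends only on the first $\delta(x,y)$ letters of $x$ and of $y$.

\begin{definition}
A schedule is \emph{$(s,m,r)$-separating} if, for every ordered pair of distinct words $x,y$,
\begin{itemize}
\item[\rm(S2)] $|S(x,y)|\geq s$; and
\item[\rm(S3)] there is a set $S^*(x,y)\subseteq S(x,y)$ of $m$ tokens, depending only on the first $\delta(x,y)$ letters of $x$ and of $y$, such that, for each $h\in[D]$, at most $r$ tokens $c\in S^*(x,y)$ have $\tau_c(y)=h$.
\end{itemize}
\end{definition}

Our main technical result turns a separating schedule into a colouring to which Lemma~\ref{l:blow} applies.

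\begin{thC}
Let $D,\ell,m,r$ be positive integers such that
$$\ell\geq 2(D+1)\ln(D+1)\qquad\text{and}\qquad m>(r+1)\log\ell.$$
If $\Sigma^D$ has an $(m\ell,m,r)$-separating schedule with token set $\cT$, then the ordered complete graph on $\Sigma^D$ has a colouring with $2|\cT|$ colours in which every colour class is a cover graph.
\end{thC}

\section{Tools}
\label{s:tools}

We need three lemmas. The first is a crude form of Gilbert's bound for codes.

\begin{lemma}[\cite{Gil}]
\label{l:code}
For positive integers $a$ and $s\leq t$, there is a set of at least $a^{t-s}2^{-t}$ vectors in $[a]^t$, any two of which differ in at least $s$ coordinates.
\end{lemma}

\begin{proof}
At most $2^ta^s$ vectors differ from a given vector in fewer than $s$ coordinates, so we may choose the set greedily.
\end{proof}

The second lemma provides the guesses of the earlier word (compare~\cite{ABST}).

\begin{lemma}
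\label{l:list}
Let $q\geq2$, $m\geq1$ and $\ell\geq2q\ln q$ be integers. There is a map $g\colon[q]^m\to[q]^{m\ell}$ such that, for every $w\in[q]^{m\ell}$, the set
$$\cL(w)=\{z\in[q]^m: g(z)\text{ does not meet }w\}$$
has fewer than $\ell$ elements.
\end{lemma}

\begin{proof}
Write $s=m\ell$ and choose the vectors $g(z)$ independently and uniformly at random. The expected number of pairs consisting of a vector $w$ and an $\ell$-element subset of $\cL(w)$ is at most
$$q^{s}\,q^{m\ell}\,(1-1/q)^{s\ell}<\exp\big(s(2\ln q-\ell/q)\big)\leq1.$$
Hence, for some choice of $g$, there is no such pair.
\end{proof}

The third lemma provides the guesses of the later word. Part (i) says that a guess of $h$ is made using only what has happened before time $h$.

\begin{lemma}
\label{l:halve}
Let $q,\ell,m,r$ be positive integers with $m>(r+1)\log\ell$, and let $\cL\subseteq[q]^m$ have at most $\ell$ elements. There is a map $\beta\colon[q]^m\to[q]^m$ such that
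\begin{itemize}
\item[\rm(i)] if $\beta(z)_e=h$ and $z'\wedge h=z\wedge h$, then $\beta(z')_e=h$;
\item[\rm(ii)] if $z\in\cL$ and no element of $[q-1]$ occurs more than $r$ times in $z$, then $\beta(z)$ meets $z$.
\end{itemize}
\end{lemma}

\begin{proof}
Given $z\in[q]^m$, let $\cL_h=\{u\in\cL:u\wedge h=z\wedge h\}$, so that $\cL=\cL_1\supseteq\cL_2\supseteq\dots\supseteq\cL_q$. We assign the coordinates of $\beta(z)$ in rounds $h=1,\dots,q$. In round $h<q$, if there is an unassigned coordinate $e$ such that more than half of the vectors $u\in\cL_h$ have $u_e=h$, then we take the least such $e$ and set $\beta(z)_e=h$. Otherwise we do nothing. In round $q$, we set all the remaining coordinates equal to $q$. The first $h$ rounds depend on $z$ only through $z\wedge h$, which proves (i).

Now suppose that $z$ is as in (ii) but that $\beta(z)$ does not meet $z$. Call a round $h<q$ \emph{costly} if $|\cL_{h+1}|\leq\frac12|\cL_h|$. Since $z\in\cL_q$, there are at most $\log\ell$ costly rounds. Notice that, for every $u\in\cL_{h+1}$ and every $e$, we have $u_e=h$ if and only if $z_e=h$.

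If a coordinate $e$ is assigned in a round $h<q$, then $z_e\neq h$. So the vectors of $\cL_h$ with $u_e=h$, which form a majority, are missing from $\cL_{h+1}$, and round $h$ is costly.

If instead $e$ is assigned in round $q$, then $z_e=h$ for some $h<q$. We claim that round $h$ is costly. This has just been shown if some coordinate is assigned in that round. If none is, then at most half of the vectors of $\cL_h$ have $u_e=h$, and only these can belong to $\cL_{h+1}$.

Each costly round accounts for at most one coordinate of the first kind and at most $r$ of the second. Thus $m\leq(r+1)\log\ell$, a contradiction.
\end{proof}

\section{Proof of the colouring result}
\label{s:proofC}

Fix a linear order on $\cT$, and let $q=D+1$. Let $g$ be given by Lemma~\ref{l:list}. For each $w\in[q]^{m\ell}$, let $\beta^w$ be the map given by Lemma~\ref{l:halve} for the set $\cL(w)$. We use a forward colour $c^+$ and a backward colour $c^-$ for each $c\in\cT$.

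Consider an edge $xy$ with $x<y$. Let $f_1,\dots,f_{m\ell}$ be the first $m\ell$ tokens of $S(x,y)$, and let $b_1,\dots,b_m$ be the tokens of $S^*(y,x)$, both in increasing order. We call these the two \emph{token lists} of $xy$. They depend only on the first $\delta(x,y)$ letters of $x$ and of $y$. Define
$$z=z(x,y)=\big(\tau_{b_1}(x),\dots,\tau_{b_m}(x)\big),\qquad w=w(x,y)=\big(\tau_{f_1}(y),\dots,\tau_{f_{m\ell}}(y)\big),$$
and colour $xy$ as follows:
\begin{itemize}
\item[(F)] if $g(z)$ meets $w$, then take the least $e$ with $g(z)_e=w_e$ and use the colour $f_e^+$;
\item[(B)] otherwise, take the least $e$ with $\beta^w(z)_e=z_e$ and use the colour $b_e^-$.
\end{itemize}
In case (B), we have $z\in\cL(w)$ and, by (S3), no element of $[D]$ occurs more than $r$ times in $z$. So a suitable $e$ exists by Lemma~\ref{l:halve}(ii), and every edge is coloured.

Suppose that $v_1<v_2<\dots<v_n$, where $n\geq3$, is a monochromatic monotone cycle. There are two cases.

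{\bf Case F:} The cycle has colour $c^+$. Each edge $xy$ of this colour, with $x<y$, satisfies $\tau_c(x)=\delta(x,y)<\tau_c(y)$. Hence
\begin{equation}
\label{e:incr}
\tau_c(v_1)<\tau_c(v_2)<\dots<\tau_c(v_n),
\end{equation}
and $\delta(v_j,v_{j+1})=\tau_c(v_j)$ for each $j<n$. Let $i=\delta(v_1,v_2)$. Then $v_2,\dots,v_n$ all have the same first $i$ letters. It follows that the edges $v_1v_2$ and $v_1v_n$ have the same token lists and, since they have the same earlier end, the same vector $z$. Writing $c=f_e$ and applying (F) to both edges, we obtain
$$\tau_c(v_2)=g(z)_e=\tau_c(v_n),$$
contradicting (\ref{e:incr}).

{\bf Case B:} The cycle has colour $c^-$. Each edge $xy$ of this colour, with $x<y$, satisfies $\tau_c(y)=\delta(x,y)<\tau_c(x)$. Hence
\begin{equation}
\label{e:decr}
\tau_c(v_1)>\tau_c(v_2)>\dots>\tau_c(v_n),
\end{equation}
and $\delta(v_j,v_{j+1})=\tau_c(v_{j+1})$ for each $j<n$. Let $i=\tau_c(v_n)$ and $h=\tau_c(v_{n-1})$. Then $v_1,\dots,v_{n-1}$ all have the same first $h-1$ letters, and $h-1\geq i=\delta(v_{n-1},v_n)$. It follows that the edges $v_{n-1}v_n$ and $v_1v_n$ have the same token lists and, since they have the same later end, the same vector $w$.

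Write $c=b_e$, $z=z(v_{n-1},v_n)$ and $z'=z(v_1,v_n)$. By (S1), we have $z'\wedge h=z\wedge h$. Applying (B) to $v_{n-1}v_n$ gives $\beta^w(z)_e=z_e=h$, so $\beta^w(z')_e=h$ by Lemma~\ref{l:halve}(i). Applying (B) to $v_1v_n$ now gives
$$\tau_c(v_1)=z'_e=\beta^w(z')_e=h=\tau_c(v_{n-1}),$$
contradicting (\ref{e:decr}). This completes the proof of Theorem C. \qed

\section{Proof of the main results -- Part I -- Theorem A}
\label{s:A}

The two-colouring in~\cite{BCKK} reverses its rule for edges whose ends are far apart. We make one such reversal for each binary digit of the distance.

Let $m_1=n_1-k$ and, for $2\leq c\leq k$, let $m_c=n_c-2$. The vertex set is
$$[2^{k-1}m_1]\times[m_2]\times\dots\times[m_k],$$
ordered lexicographically. For an edge $e=yy'$ with $y<y'$, let $\Delta_c(e)=y'_c-y_c$, and note that $0\leq\Delta_1(e)<2^{k-1}m_1$. For $1\leq b\leq k$, let $\rho_b(e)$ be the remainder of $\Delta_1(e)$ on division by $2^{b-1}m_1$. Then $\rho_k(e)=\Delta_1(e)$ and, for $b\geq2$, we may write
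$$\rho_b(e)=\rho_{b-1}(e)+2^{b-2}m_1\,\varepsilon_b(e),\qquad\text{where }\varepsilon_b(e)\in\{0,1\}.$$
For $b\geq2$, call $e$ \emph{$b$-eligible} if either
\begin{itemize}
\item[(i)] $\varepsilon_b(e)=0$ and $\Delta_b(e)>0$; or
\item[(ii)] $\varepsilon_b(e)=1$ and $\Delta_b(e)\leq0$.
\end{itemize}
Colour $e$ with the largest $b$ for which it is $b$-eligible, and with colour $1$ if there is no such $b$. If $\Delta_1(e)=0$, then (i) holds at the first coordinate in which the ends of $e$ differ. So every edge of colour $1$ has $\Delta_1(e)\geq1$.

Consider a monotone cycle of colour $c$, formed by a monotone path with edges $e_1,\dots,e_j$ and a closing edge $e_0$. For every $b$, we have $\Delta_b(e_0)=\Delta_b(e_1)+\dots+\Delta_b(e_j)$. We must show that $j\leq n_c-2$.

\begin{claim}
\label{c:carry}
For every $b$ with $c\leq b\leq k$,
\begin{equation}
\label{e:carry}
\rho_b(e_0)=\rho_b(e_1)+\dots+\rho_b(e_j).
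\end{equation}
If also $b\geq2$, then at most one path edge has $\varepsilon_b=1$ and, if there is one, then $\varepsilon_b(e_0)=1$.
\end{claim}

\begin{proof}
The second statement follows from (\ref{e:carry}), since $\rho_b(e_0)<2^{b-1}m_1$. We prove (\ref{e:carry}) by downward induction on $b$, the case $b=k$ being immediate.

Suppose that it holds for some $b>c$. No edge of the cycle is $b$-eligible. So, if every path edge has $\varepsilon_b=0$, then every path edge has $\Delta_b\leq0$. In that case $\Delta_b(e_0)\leq0$, which forces $\varepsilon_b(e_0)=0$. Together with the second statement, this shows that $\varepsilon_b(e_0)=\varepsilon_b(e_1)+\dots+\varepsilon_b(e_j)$ in all cases. Subtracting $2^{b-2}m_1$ times this identity from (\ref{e:carry}) gives (\ref{e:carry}) for $b-1$.
\end{proof}

Suppose first that $c\geq2$, so that every edge of the cycle is $c$-eligible. If all the path edges have $\varepsilon_c=0$, then coordinate $c$ increases along the path, and $j\leq m_c-1$. Otherwise, by Claim~\ref{c:carry}, exactly one path edge has $\varepsilon_c=1$, and $\varepsilon_c(e_0)=1$. That path edge has $\Delta_c\geq-(m_c-1)$ and the others have $\Delta_c\geq1$, so
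$$0\geq\Delta_c(e_0)\geq(j-1)-(m_c-1).$$
In both cases, $j\leq m_c=n_c-2$.

Suppose, finally, that $c=1$. By Claim~\ref{c:carry}, at most $k-1$ path edges have $\varepsilon_b=1$ for some $b$. Each of the others has $\rho_1=\Delta_1\geq1$ so, by (\ref{e:carry}) with $b=1$, there are at most $m_1-1$ of them. Thus $j\leq m_1+k-2=n_1-2$, completing the proof of Theorem A. \qed

\section{Proof of the main results -- Part II -- Theorem B}
\label{s:B}

By Section~\ref{s:upper}, only the lower bound remains. For any bounded range of $k$, it follows from Lemma~\ref{l:blow} with $M=1$, provided that $\gamma$ is small enough. We therefore assume that $k$ is large.

Let $r=\lceil\log k\rceil$ and, using Bertrand's postulate, choose a prime $p$ with $r^3\leq p\leq2r^3$. Set
$$a=\left\lfloor\sqrt{\frac{k}{8p^3r^2(r+1)}}\right\rfloor,\qquad E=ra,\qquad D=pE,\qquad \ell=4rD,\qquad m=2r^2.$$
Since $k$ is large, we have
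\begin{equation}
\label{e:a}
\frac{\sqrt k}{12r^6}\leq a\leq\sqrt k.
\end{equation}
We arrange the tokens in \emph{piles} indexed by $\Fp\times\Fp\times[\ell]$, each pile being a linearly ordered set of $E+a$ tokens. The total number of tokens is
$$T=p^2\ell(E+a)=4p^3r^2(r+1)a^2,$$
so, by the choice of $a$,
\begin{equation}
\label{e:T}
\tfrac12(1-2/a)k\leq T\leq\tfrac12k.
\end{equation}
In particular, $D+1\leq\ell\leq k$. Hence $2(D+1)\ln(D+1)\leq4rD=\ell$ and $(r+1)\log\ell\leq(r+1)r<m$, so the numerical conditions of Theorem C hold.

Next, we decide which piles are used at each step. There are $p^r\geq k\geq E$ polynomials over $\Fp$ of degree at most $r$ with constant term zero. Choose $E$ of them and add each of the $p$ possible constants to each. This gives $D$ distinct polynomials $\phi_1,\dots,\phi_D$ such that
\begin{itemize}
\item[(P1)] for all $\xi,\eta\in\Fp$, exactly $E$ indices $i$ have $\phi_i(\xi)=\eta$;
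\item[(P2)] for $h\neq i$, at most $r$ elements $\xi\in\Fp$ have $\phi_h(\xi)=\phi_i(\xi)$.
\end{itemize}

Since $m\leq p$, Lemma~\ref{l:code} gives a set $\Sigma$ of functions from $\Fp\times[\ell]$ to $[a]$, any two of which differ in at least $m\ell$ places, with
\begin{equation}
\label{e:Sigma}
|\Sigma|\geq a^{(p-m)\ell}\,2^{-p\ell}.
\end{equation}
Order $\Sigma$ arbitrarily. A word $x=x_1x_2\dots x_D\in\Sigma^D$ starts with all the piles full and acts in steps $i=1,\dots,D$. At step $i$, for each $(\xi,u)\in\Fp\times[\ell]$, it discards the token in position $x_i(\xi,u)$ among those remaining in the pile $(\xi,\phi_i(\xi),u)$. By (P1), each pile is used exactly $E$ times, so it always holds at least $a$ tokens and this is possible. Let $\tau_c(x)$ be the step at which $x$ discards $c$, or $D+1$ if there is no such step.

\begin{claim}
\label{c:schedule}
The maps $\tau_c$ form an $(m\ell,m,r)$-separating schedule on $\Sigma^D$.
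\end{claim}

\begin{proof}
The first $h-1$ steps depend only on the first $h-1$ letters, which gives (S1).

Let $x$ and $y$ be distinct words, and let $i=\delta(x,y)$. Before step $i$, the two words have identical piles. For each place $(\xi,u)$ at which $x_i$ and $y_i$ differ, they discard different tokens from the pile $(\xi,\phi_i(\xi),u)$ at step $i$, so the token discarded by $x$ belongs to $S(x,y)$. There are at least $m\ell$ such places and they correspond to different piles, which gives (S2).

Each $\xi$ occurs in at most $\ell$ of these places, so at least $m$ values of $\xi$ occur. By a fixed rule depending only on $x_i$ and $y_i$, choose $m$ of these places with distinct values of $\xi$, and let $S^*(x,y)$ consist of the corresponding tokens of $S(x,y)$. This set depends only on the first $i$ letters of $x$ and of $y$. Suppose that the chosen token from the pile $(\xi,\phi_i(\xi),u)$ is discarded by $y$ at step $h\in[D]$. Then $h>i$ and $\phi_h(\xi)=\phi_i(\xi)$. By (P2), for each $h$, this holds for at most $r$ of the chosen tokens, which gives (S3).
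\end{proof}

By Theorem C and (\ref{e:T}), the ordered complete graph on $M=|\Sigma|^D$ vertices has a colouring with at most $k$ colours in which every colour class is a cover graph. It remains to estimate $M$.

We have $m/p\leq2/r$ and $\log a\leq r/2$. So, by (\ref{e:Sigma}),
$$\log M\geq p\ell D\big((1-m/p)\log a-1\big)\geq p\ell D(\log a-2).$$
Also, by (\ref{e:a}) and (\ref{e:T}),
$$p\ell D=p^2\ell E=\frac{r}{r+1}\,T=\tfrac12k-O(k/r).$$
Combining these estimates and using (\ref{e:a}) once more, we obtain
$$\log M\geq\tfrac12k\log a-O(k)\geq\tfrac14k\log k-3k\log\log k-O(k),$$
where the implied constants are absolute. Lemma~\ref{l:blow} now gives
$$\oR(C_{n_1},\dots,C_{n_k})>4^{-k}M\,n_1\cdots n_k\geq\left(\frac{\gamma k^{1/4}}{\log^3k}\right)^kn_1\cdots n_k$$
for a suitable absolute constant $\gamma>0$, completing the proof of Theorem B. \qed

\section{Conclusions}

Theorem B determines the ordered and geometric Ramsey numbers of any collection of $k$ cycles, up to the constant in the exponent of $k^{\Theta(k)}$. Both of our colourings avoid every monotone cycle on \emph{at least} $n_i$ vertices in colour $i$, so the lower bounds also hold when all longer cycles are forbidden. In particular, parity plays no role in them.

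Several questions remain. For three colours, Theorem A and (\ref{e:upper}) give
$$(4-o(1))n^3\leq\oR_3(C_n)\leq6n^3,$$
and we do not know whether either bound is tight. By Theorem B, the coefficient $2^{k-1}$ is too small once $k$ is large, and it would be interesting to find the first $k$ for which this happens.

For many colours, the main problem is to close the gap between the exponents $\frac14$ and $1$. Our construction loses a factor of two in the exponent in each of two places. First, each token needs both a forward and a backward colour. Second, a forward guess succeeds about once in $D$ attempts, so each of the $D$ steps must discard at least about $D$ tokens, and this restricts $D$ to roughly $\sqrt k$. In the other direction, the argument of Section~\ref{s:upper} only uses paths lying inside the neighbourhood of a single vertex, and so does not exploit the full strength of excluding a monotone cycle.

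Finally, for two cycles of equal length, the ordered and geometric Ramsey numbers coincide~\cite{BCKK}. We do not know whether this remains true, even asymptotically, for three or more colours.

\end{document}
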